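\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Mop}{\mathcal{M}^{\mathrm{op}}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Hopf}{\mathsf{Hopf}_{\mathrm{coc}}(\Mm)}
\newcommand{\Comon}{\mathsf{Comon}_{\mathrm{coc}}}

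\title[Semi-abelianness without flatness assumptions]{On the semi-abelianness of cocommutative Hopf monoids without flatness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sciandra and Zuo proved that cocommutative Hopf monoids in an abelian symmetric monoidal category form a semi-abelian category, assuming faithful flatness, faithful coflatness and the existence of binary coproducts. We show that all three assumptions hold in every locally finite category of moderate growth without nonzero tensor-nilpotent objects. This covers comodules over any cotriangular bialgebra over any field, which answers their question, and all symmetric tensor categories of moderate growth in every characteristic. The method also applies to species and to Deligne's interpolation categories. The assumptions cannot be dropped in general: over the Delannoy category, which is semisimple and rigid, cocommutative Hopf monoids do not form an exact category. In terms of the length of $n$-th tensor powers, growth $n^{o(n)}$ suffices for our theorem, while growth $n^{O(n)}$ does not.
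\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field, commutative and cocommutative Hopf algebras form an abelian category by a theorem of Takeuchi \cite{Takeuchi}. M. Gran, F. Sterck and J. Vercruysse \cite{GSV} showed that dropping commutativity leaves a category which is semi-abelian in the sense of \cite{JMT}. Their proof rests on Newman's correspondence between Hopf subalgebras and quotient module coalgebras \cite{Newman}. The result was carried over to color Hopf algebras in \cite{AS}, with restrictions on the grading group and on the characteristic. Related results for affine group schemes and for duoidal categories appear in \cite{Forsman,ABCS}.

The most general statement so far is due to A. Sciandra and Z. Zuo \cite[Theorem 8.3]{SZ}. Let $\Mm$ be an abelian symmetric monoidal category in which each cocommutative Hopf monoid is faithfully coflat over its quotient module comonoids and faithfully flat over its Hopf submonoids. Then the category $\Hopf$ of cocommutative Hopf monoids is exact and homological, so it is semi-abelian if it has binary coproducts. The two (co)flatness conditions are substantial theorems already for vector spaces \cite{Takeuchi,Masuoka} and super vector spaces \cite{Masuoka2}. It is asked in \cite[Section 8]{SZ} for which cotriangular bialgebras $H$ they hold in the category $\mm^{H}$ of comodules, and whether $\mathsf{Hopf}_{\mathrm{coc}}(\mm^{H})$ is semi-abelian at least when $H$ is a cosemisimple Hopf algebra.

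Here we remove the three assumptions for a large class of categories. Suppose that $\Mm$ is locally finite, that $X\ot X\neq0$ for $X\neq0$, and that every object $X$ of finite length satisfies
\begin{equation}\label{eq:growth}
\ell(X^{\ot n})<n^{n}\quad\text{for some }n\geq1,
\end{equation}
where $\ell$ denotes length. We prove that both (co)flatness conditions then hold, that Newman's correspondence holds without restriction, and that $\Hopf$ is semi-abelian. In particular, no condition on the cotriangular bialgebra $H$ is needed: it need not be cosemisimple, nor have an antipode. We also show that the unconditional statement is false. In the ind-completion of the Delannoy category of \cite{HS,HSS}, where the lengths $\ell(X^{\ot n})$ grow like $n^{O(n)}$, even Takeuchi's theorem fails.

Results of this kind in symmetric tensor categories are usually obtained through a fibre functor. Over an algebraically closed field of characteristic zero, the rigid case of moderate growth can be deduced from Deligne's theorem \cite{Deligne} together with \cite{Masuoka2,SZ}. In positive characteristic, the closest results that we know concern commutative algebras and commutative Hopf algebras \cite{Coulembier,CS}, and they assume a tensor functor to a geometrically reductive and maximally nilpotent category. Such a functor is expected in view of a conjecture of \cite{BEO}, which has been proved for finite tensor categories \cite{OAI,CF} and, to our knowledge, is open in general. Our argument uses neither fibre functors nor duals. We count prime ideals in the tensor powers of a commutative monoid, and deduce that its idempotent ideals split after tensoring with a suitable object. Both (co)flatness conditions follow from this splitting. \medskip

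\noindent The paper is arranged in the following way. Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:exact}, we sharpen \cite[Theorem 8.3]{SZ} for arbitrary $\Mm$: faithful coflatness alone makes $\Hopf$ homological, and under it we characterize exactness (Theorem \ref{thm:general}). In Section \ref{sec:descent}, we introduce the splitting condition and derive from it a descent result for flatness (Proposition \ref{prop:descent}). In Section \ref{sec:growth}, we obtain the splitting condition from \eqref{eq:growth} (Theorem \ref{thm:split}). Section \ref{sec:flat} establishes the two (co)flatness conditions (Theorems \ref{thm:coflat} and \ref{thm:flat}). Section \ref{sec:main} contains the main result (Theorem \ref{thm:main}) and its applications, and Section \ref{sec:Delannoy} contains the counterexample (Theorem \ref{thm:Delannoy}).

\bigskip

\noindent\textit{Notations and conventions}. In an \emph{abelian symmetric monoidal category}, the tensor product is required to be additive and exact in each variable. The letter $\Mm$ always stands for such a category, with unit $\one$. Morphisms which are monomorphisms or epimorphisms in $\Mm$ are called \emph{injective} or \emph{surjective}, and subcomonoids and Hopf submonoids are given by injective morphisms. The structure morphisms of a Hopf monoid are $m,u,\Delta,\varepsilon,S$. An object is \emph{finite} if it has finite length. The field $\Bbbk$ is arbitrary.

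\section{Preliminaries}\label{sec:prelim}

We take the following facts, valid for every $\Mm$, from \cite[Section 3]{SZ}. The category $\Comon(\Mm)$ of cocommutative comonoids is finitely complete. Its products are tensor products, and its pullbacks are cotensor products $A\square_{Q}B\subseteq A\ot B$. The category $\Hopf$ consists of the internal groups in $\Comon(\Mm)$, and it is pointed, finitely complete and protomodular. Thus $\Hopf$ is \emph{homological} if it is regular. It is \emph{exact} if, moreover, each equivalence relation is a kernel pair, and it is \emph{semi-abelian} if it is exact and has binary coproducts.

A \emph{point} of a cocommutative comonoid $A$ is a morphism $T\to A$ in $\Comon(\Mm)$. By the Yoneda Lemma, morphisms in $\Comon(\Mm)$ can be defined and compared on points, and we do so using group notation. A Hopf submonoid $K\subseteq A$ is \emph{normal} if $(a,k)\mapsto aka^{-1}$ factors through $K$.

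Let $A$ be in $\Hopf$. A \emph{homogeneous quotient} of $A$ is a surjective morphism $\pi:A\to Q$ of left $A$-module comonoids. The stabilizer $A^{\mathrm{co}Q}=\one\square_{Q}A$ of the point $\pi u$ is a Hopf submonoid. Conversely, a Hopf submonoid $K$ gives the homogeneous quotient $A\ot_{K}\one$, which is the coequalizer in $\Mm$ of the morphisms $(a,k)\mapsto ak$ and $(a,k)\mapsto a$. The automorphism $(a,b)\mapsto(a,ab)$ of $A\ot A$ induces isomorphisms
\begin{align}
A\ot A^{\mathrm{co}Q}&\cong A\square_{Q}A,\label{eq:can1}\\
A\ot_{K}A&\cong(A\ot_{K}\one)\ot A.\label{eq:can2}
\end{align}
See \cite[Propositions 5.1 and 5.2, and the proof of Theorem 5.4]{SZ}.

\begin{definition}[{\cite[Section 7]{SZ}}]
The category $\Mm$ satisfies:
\begin{itemize}
\item[1)] the \emph{faithful coflatness condition} if $(-)\square_{Q}A$ is exact and faithful for every $A$ in $\Hopf$ and every homogeneous quotient $Q$ of $A$;
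\item[2)] the \emph{faithful flatness condition} if $(-)\ot_{K}A$ is exact and faithful for every $A$ in $\Hopf$ and every Hopf submonoid $K$ of $A$.
\end{itemize}
\end{definition}

The choice of side is immaterial, by cocommutativity in 1) and by means of the antipode in 2). Recall that an exact functor is faithful if and only if it kills no nonzero object.

For a monoid $R$, a right module $N$ and a left module $F$, let $\Tor^{R}_{*}(N,F)$ be the homology of the bar complex $N\ot R^{\ot *}\ot F$. Since $\ot$ is exact, there are long exact sequences in both variables, and $\Tor^{R}_{1}$ vanishes when one argument is \emph{free}, i.e.\ of the form $X\ot R$ or $R\ot X$. The module $F$ is \emph{flat} if $(-)\ot_{R}F$ is exact, equivalently if $\Tor^{R}_{1}(-,F)=0$.

If $R$ is commutative and $I$ is an ideal, $IN$ denotes the image of $I\ot N\to N$. Sums, products and extensions of ideals obey the usual rules. The ideal $I$ is \emph{idempotent} if $I^{2}=I$. If $R$ is finite, the powers of any ideal stabilize at an idempotent ideal.

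The opposite category $\Mop$ is also abelian symmetric monoidal, with the same lengths. Cocommutative comonoids, comodules, cotensor products and subcomonoids in $\Mm$ are respectively commutative monoids, modules, relative tensor products and quotients by ideals in $\Mop$.

\begin{definition}
We say that $\Mm$ is:
\begin{itemize}
\item[1)] \emph{locally finite} if it is a Grothendieck category, $\ot$ preserves coproducts in each variable, every object is the sum of its finite subobjects, and the finite objects include $\one$ and are closed under $\ot$;
\item[2)] \emph{reduced} if $X\ot X=0$ implies $X=0$;
\item[3)] of \emph{subfactorial growth} if every finite object $X$ satisfies \eqref{eq:growth}.
\end{itemize}
\end{definition}

Condition 3) holds if $\ell(X^{\ot n})\leq n^{o(n)}$ for each finite $X$. In particular it holds in the case of \emph{moderate growth}, where $\ell(X^{\ot n})\leq c_{X}^{n}$.

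A \emph{pre-Tannakian category} is an essentially small $\Bbbk$-linear rigid abelian symmetric monoidal category with $\mathrm{End}(\one)=\Bbbk$ in which all objects are finite. It is reduced, because $X$ is a retract of $X\ot X^{*}\ot X$. Its ind-completion is locally finite and reduced.

\section{Regularity and exactness of $\Hopf$}\label{sec:exact}

Throughout this section, $\Mm$ satisfies the faithful coflatness condition. No finiteness is assumed. We first record the usual consequences of faithful coflatness.

\begin{lemma}\label{lem:coeq}
Let $\pi:A\to Q$ be a homogeneous quotient.
\begin{itemize}
\item[1)] For every $Q$-comodule $V$, the morphism $V\square_{Q}A\to V\square_{Q}Q=V$ is surjective.
\item[2)] The morphism $\pi$ is the coequalizer in $\Mm$ of the projections $A\square_{Q}A\rightrightarrows A$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims can be checked after applying the exact faithful functor $(-)\square_{Q}A$. The morphism in 1) then has a section, induced by the diagonal $A\to A\square_{Q}A$. The diagram in 2) becomes $A\square_{Q}A\square_{Q}A\rightrightarrows A\square_{Q}A\to A$. This is a split coequalizer, with splittings $c\mapsto(c,c)$ and $(a,c)\mapsto(a,c,c)$.
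\end{proof}

\begin{definition}
A Hopf submonoid $K$ of an object $L$ in $\Hopf$ is \emph{dense} if the counit $L\ot_{K}\one\to\one$ is an isomorphism.
\end{definition}

The first half of the next proof is an argument of Takeuchi \cite{Takeuchi2}.

\begin{lemma}\label{lem:closure}
Let $K\subseteq A$ be a Hopf submonoid, and put $Q=A\ot_{K}\one$ and $L=A^{\mathrm{co}Q}$. Then $A$ is faithfully flat over $L$, and $K$ is a dense Hopf submonoid of $L$.
\end{lemma}

\begin{proof}
We have $\pi(al)=\pi(a)$ for points $a$ of $A$ and $l$ of $L$, so the left $Q$-coaction on $A$ is right $L$-linear. Hence, for a left $L$-module $N$, the diagram $A\ot L\ot N\rightrightarrows A\ot N\to A\ot_{L}N$ is a coequalizer of $Q$-comodules. The functor $A\square_{Q}(-)$ is exact and \eqref{eq:can1} is right $L$-linear, so there are natural isomorphisms
\[
A\square_{Q}(A\ot_{L}N)\cong(A\square_{Q}A)\ot_{L}N\cong A\ot N.
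\]
Both $A\square_{Q}(-)$ and $A\ot(-)$ are exact and faithful, the latter because $\one$ is a direct summand of $A$. Therefore $A\ot_{L}(-)$ is exact and faithful.

Clearly $K\subseteq L$. The functor $A\ot_{L}(-)$ sends the counit $L\ot_{K}\one\to\one$ to the canonical surjection $A\ot_{K}\one\to A\ot_{L}\one$. The identity $\pi(al)=\pi(a)$ provides a left inverse of this surjection, which is thus invertible. So the counit is invertible too.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\Mm$ satisfy the faithful coflatness condition.
\begin{itemize}
\item[1)] The category $\Hopf$ is homological. Its regular epimorphisms are the surjective morphisms and its monomorphisms are the injective ones.
\item[2)] The category $\Hopf$ is exact if and only if none of its objects has a proper dense normal Hopf submonoid.
\item[3)] The faithful flatness condition holds if and only if no object of $\Hopf$ has a proper dense Hopf submonoid.
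\end{itemize}
\end{theorem}

\begin{proof}
1). The image in $\Mm$ of a morphism in $\Hopf$ is a Hopf submonoid, since $\ot$ is exact. So every morphism is a surjective one followed by an injective one, and it follows that regular epimorphisms are surjective. Conversely, a surjective morphism $p:A\to B$ is a homogeneous quotient. By Lemma \ref{lem:coeq}, it is the coequalizer of its kernel pair in $\Mm$. The same is then true in $\Hopf$, because $p$ and $p\ot p$ are surjective. In particular, the surjective part of a monomorphism is invertible. Finally, the pullback of $p$ along $C\to B$ is $C\square_{B}A\to C$, which is surjective by Lemma \ref{lem:coeq}. Thus $\Hopf$ is regular.

2). The correspondence between congruences and normal subgroups, applied to points, shows that the equivalence relations on $A$ are exactly the subobjects
\[
E_{K}:=A\ot K\longrightarrow A\ot A,\qquad(a,k)\mapsto(a,ak),
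\]
with $K$ a normal Hopf submonoid. One recovers $K$ as the pullback of $E_{K}$ along $a\mapsto(1,a)$.

Assume that there are no proper dense normal Hopf submonoids. The coequalizer in $\Mm$ of the projections $p_{1},p_{2}:E_{K}\to A$ is $\pi:A\to Q=A\ot_{K}\one$. The diagonal $A\to E_{K}$ makes $E_{K}$ an $A$-bimodule, and $p_{1},p_{2}$ are bimodule morphisms which commute with the antipodes. Hence the image of $p_{1}-p_{2}$ is a two-sided ideal stable under $S$, and $\pi$ is a morphism in $\Hopf$. Now $K$ is normal in $A^{\mathrm{co}Q}$, and it is dense there by Lemma \ref{lem:closure}. So $K=A^{\mathrm{co}Q}$, and $E_{K}$ is the kernel pair of $\pi$ by \eqref{eq:can1}.

Conversely, let $K$ be dense and normal in $A$, and let $E_{K}$ be the kernel pair of $f$. Then $f$ factors through $A\ot_{K}\one=\one$. Hence $E_{K}=A\ot A$ and $K=A$.

3). The condition is sufficient by Lemma \ref{lem:closure}. Conversely, if $K$ is dense in $A$, then \eqref{eq:can2} says that the multiplication $A\ot_{K}A\to A$ is invertible. So is its section $K\ot_{K}A\to A\ot_{K}A$. The cokernel $A/K$ in $\Mm$ therefore satisfies $(A/K)\ot_{K}A=0$, and faithful flatness gives $K=A$.
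\end{proof}

Theorem \ref{thm:general} contains \cite[Theorem 8.3]{SZ}. It leaves two tasks: to prove faithful coflatness, and to exclude proper dense Hopf submonoids. Both will be reduced to commutative algebra in $\Mop$.

\section{Locally split ideals and descent of flatness}\label{sec:descent}

In this section and the next one, $\Aa$ is an abelian symmetric monoidal category in which tensor products of finite objects are finite. All monoids are commutative monoids in $\Aa$.

\begin{definition}\label{def:split}
An ideal $I$ of a monoid $R$ is \emph{locally split} if, for every object $Y\neq0$, there is an object $Z$ such that $Y\ot Z\neq0$ and $I\ot Z$ is a direct summand of the $R$-module $R\ot Z$. We say that $\Aa$ satisfies the \emph{splitting condition} if every idempotent ideal of a finite monoid is locally split.
\end{definition}

\begin{lemma}\label{lem:pure}
An ideal $I$ of $R$ is locally split if and only if, for every $Y\neq0$, there are an object $Z$ and a submodule $B\subseteq R\ot Z$ with
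\begin{equation}\label{eq:weak}
Y\ot Z\neq0,\qquad IB=0,\qquad I\ot Z+B=R\ot Z.
\end{equation}
In this case $N\cap IN'=IN$ for all $R$-modules $N\subseteq N'$, i.e.\ $R/I$ is flat over $R$.
\end{lemma}

\begin{proof}
A complement $B$ of $I\ot Z$ satisfies $IB\subseteq B\cap(I\ot Z)=0$, so the condition is necessary. Assume now that it holds, and let $N\subseteq N'$. After dividing by $IN$, we may assume $IN=0$, and we have to show that $Y:=N\cap IN'$ vanishes. If it does not, choose $Z$ and $B$ as in \eqref{eq:weak}. The action $N'\ot R\ot Z\to N'\ot Z$ kills $Y\ot B$, since $Y\subseteq IN'$ and $IB=0$. It kills $Y\ot I\ot Z$, since $IY=0$. So it kills $Y\ot R\ot Z$, whose image is $Y\ot Z\neq0$. This is a contradiction.

Applying the equality just proved to $B\subseteq R\ot Z$, we get $B\cap(I\ot Z)=IB=0$. Thus the sum in \eqref{eq:weak} is direct.
\end{proof}

For ordinary rings, the following criterion can be found in \cite{Stacks}. We check that it holds in $\Aa$.

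\begin{lemma}\label{lem:nilpotent}
Let $R\subseteq R'$ be monoids, $\mathfrak{n}$ a nilpotent ideal of $R$ and $F$ an $R$-module. If $F/\mathfrak{n}F$ is flat over $R/\mathfrak{n}$ and $R'\ot_{R}F$ is flat over $R'$, then $F$ is flat over $R$.
\end{lemma}

\begin{proof}
The hypotheses say that $\Phi=(-)\ot_{R}F$ is exact on $R/\mathfrak{n}$-modules and on $R'$-modules. For $k\geq1$, put $I'_{k}=\mathfrak{n}^{k}R'$ and $I_{k}=R\cap I'_{k}$. We have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
&&\Phi(I_{k+1})&\to&\Phi(I_{k})&\to&\Phi(I_{k}/I_{k+1})&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\Phi(I'_{k+1})&\to&\Phi(I'_{k})&\to&\Phi(I'_{k}/I'_{k+1})&\to&0.
\end{array}
\]
The right vertical arrow is injective, because $I_{k}/I_{k+1}\to I'_{k}/I'_{k+1}$ is an injective morphism of $R/\mathfrak{n}$-modules. Since $I_{k}=0$ for large $k$, descending induction shows that the middle arrow is injective for all $k\geq1$.

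Put $I=I_{1}$. The composite $\Phi(I)\to\Phi(I'_{1})\to\Phi(R')$ is injective and factors through $\Phi(R)$, so $\Tor^{R}_{1}(R/I,F)=0$. For an $R/I$-module $N$, consider the exact sequence $0\to N_{0}\to N\ot(R/I)\to N\to0$ given by the action. The functor $\Tor^{R}_{1}(-,F)$ vanishes on the middle term, and $\Phi$ keeps the sequence exact because $\mathfrak{n}\subseteq I$. Hence $\Tor^{R}_{1}(N,F)=0$. Finally, $I^{k}\subseteq I'_{k}$, so $I$ is nilpotent. Every $R$-module thus has a finite filtration whose factors are $R/I$-modules, and $\Tor^{R}_{1}(-,F)=0$.
\end{proof}

Under the splitting condition, any extension of a finite monoid has a nilpotent thickening which is faithfully flat. This is what drives the following result.

\begin{proposition}\label{prop:descent}
Let $\Aa$ satisfy the splitting condition. Let $R\subseteq R'$ be monoids with $R$ finite, and let $F$ be an $R$-module.
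\begin{itemize}
\item[1)] If $F\ot_{R}R'=0$, then $F=0$.
\item[2)] If $F\ot_{R}R'$ is flat over $R'$, then $F$ is flat over $R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $J$ be the kernel of $m:R\ot R\to R$, and choose $r\geq1$ such that $J^{r}$ is idempotent. By Lemma \ref{lem:pure}, $O=(R\ot R)/J^{r}$ is flat over $R\ot R$. Consider the monoid
\[
T=(R\ot R')\ot_{R\ot R}O,
\]
with the morphism $R\to T$ given by the first tensor factor. For every $R$-module $N$, we have $N\ot_{R}T\cong(N\ot R')\ot_{R\ot R}O$, which is exact in $N$. By the flatness of $O$, this object contains $(N\ot R)\ot_{R\ot R}O$, and the latter surjects onto $(N\ot R)\ot_{R\ot R}R\cong N$. Hence $T$ is faithfully flat over $R$. Moreover, the ideal $\mathfrak{n}=JT$ is nilpotent, and $T/\mathfrak{n}\cong R'$ compatibly with the morphisms from $R$. So $F_{T}=F\ot_{R}T$ satisfies $F_{T}/\mathfrak{n}F_{T}\cong F\ot_{R}R'$.

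1). Here $F_{T}=\mathfrak{n}F_{T}$, so $F_{T}=0$ and then $F=0$.

2). The morphism $T\to T':=T\ot_{R}R'$ is injective, because $T$ is flat over $R$. The module $F_{T}/\mathfrak{n}F_{T}$ is flat over $T/\mathfrak{n}$, and $F_{T}\ot_{T}T'\cong(F\ot_{R}R')\ot_{R'}T'$ is flat over $T'$. By Lemma \ref{lem:nilpotent}, $F_{T}$ is flat over $T$. Therefore $(N\ot_{R}F)\ot_{R}T\cong(N\ot_{R}T)\ot_{T}F_{T}$ is exact in $N$. As $T$ is faithfully flat, $F$ is flat.
\end{proof}

\section{Growth and the splitting condition}\label{sec:growth}

Let $R$ be a finite monoid in $\Aa$. The monoid $R_{n}=R^{\ot n}$ is the coproduct of $n$ copies of $R$, with coprojections $x_{1},\dots,x_{n}:R\to R_{n}$. Let $J_{ij}\subseteq R_{n}$ be the ideal generated by the image of $x_{i}-x_{j}$, and put
\[
\mathfrak{d}_{n}=\prod_{1\leq i<j\leq n}J_{ij},\qquad\mathfrak{e}_{n}=\mathfrak{d}_{n}^{\,r}\quad\text{for }r\gg0.
\]
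In particular $\mathfrak{e}_{0}=R_{0}=\one$ and $\mathfrak{e}_{1}=R$. Geometrically, $\mathfrak{e}_{n}$ describes the locus of $n$ pairwise distinct points in the spectrum of $R$. The growth condition forces one of these loci to be empty.

\begin{lemma}\label{lem:count}
If $n\geq1$ and $\ell(R^{\ot2n})<n^{n}$, then $\mathfrak{e}_{n}=0$.
\end{lemma}

\begin{proof}
Call a proper ideal $\mathfrak{p}$ \emph{prime} if $II'\subseteq\mathfrak{p}$ implies $I\subseteq\mathfrak{p}$ or $I'\subseteq\mathfrak{p}$. A finite monoid $P$ has at most $\ell(P)$ prime ideals. Indeed, list distinct primes $\mathfrak{p}_{1},\dots,\mathfrak{p}_{s}$ by nonincreasing length. Then $\mathfrak{p}_{i}\not\subseteq\mathfrak{p}_{j}$ for $i<j$, so $\mathfrak{p}_{1}\cdots\mathfrak{p}_{j-1}\not\subseteq\mathfrak{p}_{j}$. Hence the chain $P\supseteq\mathfrak{p}_{1}\supseteq\mathfrak{p}_{1}\cap\mathfrak{p}_{2}\supseteq\cdots$ has $s$ strict steps.

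Suppose $\mathfrak{e}_{n}\neq0$, and let $\mathfrak{p}$ be maximal among the ideals of $R_{n}$ which do not contain $\mathfrak{e}_{n}$. If $I,I'\not\subseteq\mathfrak{p}$, then $\mathfrak{e}_{n}=\mathfrak{e}_{n}^{2}\subseteq(I+\mathfrak{p})(I'+\mathfrak{p})\subseteq II'+\mathfrak{p}$. So $\mathfrak{p}$ is prime. It contains no $J_{ij}$ with $i\neq j$, since these contain $\mathfrak{e}_{n}$.

Let $f:\{1,\dots,2n\}\to\{1,\dots,n\}$ be a map with $f(i)=i$ for $i\leq n$. There is a surjective morphism of monoids $\mu_{f}:R_{2n}\to R_{n}$ with $\mu_{f}x_{i}=x_{f(i)}$. The ideal $\mathfrak{p}_{f}=\mu_{f}^{-1}(\mathfrak{p})$ is prime, and it contains $J_{ij}$ if and only if $f(i)=f(j)$. So $\mathfrak{p}_{f}$ determines $f$. We obtain $n^{n}$ distinct primes of $R_{2n}$, against the hypothesis.
\end{proof}

\begin{theorem}\label{thm:split}
If $\Aa$ is reduced and of subfactorial growth, then it satisfies the splitting condition.
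\end{theorem}

\begin{proof}
Let $I$ be an idempotent ideal of a finite monoid $R$, and let $Y\neq0$. By \eqref{eq:growth} for $X=R\ot R$ and Lemma \ref{lem:count}, some $\mathfrak{e}_{n}$ vanishes. Since $Y\ot\mathfrak{e}_{0}=Y$, we can fix $n\geq0$ such that
\[
Y\ot\mathfrak{e}_{n}\neq0,\qquad Y\ot\mathfrak{e}_{n+1}=0.
\]
For $1\leq i\leq n$, let $I_{i}=x_{i}(I)R_{n}$, an idempotent ideal. We claim that there is an $R_{n}$-module $U$ with
\[
Y\ot U\neq0,\qquad\mathfrak{d}_{n}U=U,\qquad I_{i}U\in\{0,U\}\ \text{ for all }i.
\]
Start from $U=\mathfrak{e}_{n}$. For $i=1,\dots,n$ in turn, replace $U$ by one of $I_{i}U$ and $U/I_{i}U$ whose tensor product with $Y$ is nonzero; there is one, since $Y\ot(-)$ is exact. An equality $\mathfrak{a}U=U$ or $\mathfrak{a}U=0$, with $\mathfrak{a}$ an ideal, survives both replacements. This proves the claim.

Put $Z=U\ot Y$. As $\Aa$ is reduced, $Z\ot Z\neq0$, and so $Y\ot Z\neq0$. The object $W=Z\ot R$ is a module over $R_{n+1}=R_{n}\ot R$, with $R_{n}$ acting on the factor $U$. We keep the same names for the extensions to $R_{n+1}$ of ideals of $R_{n}$, and we put $\mathfrak{m}_{i}=J_{i,n+1}$ and $I'=x_{n+1}(I)R_{n+1}$. Then
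\[
\mathfrak{d}_{n+1}=\mathfrak{d}_{n}\mathfrak{m}_{1}\cdots\mathfrak{m}_{n},\qquad I'+\mathfrak{m}_{i}=I_{i}+\mathfrak{m}_{i},\qquad I'W=Z\ot I.
\]
Choose $r\geq1$ with $\mathfrak{d}_{n+1}^{\,r}=\mathfrak{e}_{n+1}$. Since $Y$ is a tensor factor of $W$, we have $\mathfrak{e}_{n+1}\ot W=0$. Together with $\mathfrak{d}_{n}W=W$, this gives
\begin{equation}\label{eq:kill}
\mathfrak{m}_{1}^{r}\cdots\mathfrak{m}_{n}^{r}W=0.
\end{equation}

Let $\Sigma=\{i\mid I_{i}U=U\}$ and $B=\big(\prod_{i\in\Sigma}\mathfrak{m}_{i}^{r}\big)W$. For $i\in\Sigma$ we have $W=I_{i}W\subseteq I'W+\mathfrak{m}_{i}W$, i.e.\ $\mathfrak{m}_{i}(W/I'W)=W/I'W$. Hence $W=I'W+B$. For $i\notin\Sigma$ we have $I_{i}W=0$, so $I'W'\subseteq\mathfrak{m}_{i}W'$ for every submodule $W'\subseteq W$. As $I'$ is idempotent, \eqref{eq:kill} yields
\[
I'B\subseteq\Big(\prod_{i\notin\Sigma}\mathfrak{m}_{i}^{r}\Big)B=0.
\]
Thus $Z$ and $B$ satisfy \eqref{eq:weak}, and $I$ is locally split by Lemma \ref{lem:pure}.
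\end{proof}

In the rigid case, the object $Z$ can be removed.

\begin{corollary}\label{cor:local}
Let $R$ be a commutative monoid in a pre-Tannakian category of moderate growth, and let $I$ be an idempotent ideal. Then $R=I\oplus\Ann(I)$, where the annihilator $\Ann(I)$ is the kernel of $R\to I^{*}\ot R$. Consequently, $R$ is a finite product of monoids each of which has a nilpotent maximal ideal.
\end{corollary}

\begin{proof}
Any $B$ as in \eqref{eq:weak} lies in $\Ann(I)\ot Z$. So $Y=R/(I+\Ann(I))$ must vanish. The ideal $I\cap\Ann(I)$ is then killed by $R$, hence zero. For the last claim, take for $I$ a large power of a maximal ideal and use induction on $\ell(R)$.
\end{proof}

\begin{remark}
In particular, if $R$ has no nonzero nilpotent ideal, then it is a product of simple monoids. This is proved in \cite[Theorem A]{CS}, more generally for artinian ind-algebras, under the fibre functor assumption recalled in the introduction. It is also shown there that it can fail without moderate growth.
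\end{remark}

\section{The faithful (co)flatness conditions}\label{sec:flat}

From here until the end of the section, $\Mm$ is locally finite and $\Mop$ satisfies the splitting condition. We use freely that a finite subobject of a directed union lies in one of its members, and that relative tensor and cotensor products preserve filtered colimits.

\begin{lemma}\label{lem:finite}
Let $C$ be a cocommutative comonoid. Every $C$-comodule is the directed union of its finite subcomodules, and $C$ is the directed union of its finite subcomonoids.
\end{lemma}

\begin{proof}
Let $(V,\rho)$ be a comodule and $X\subseteq V$ a finite subobject. Choose a finite $Y\subseteq V$ with $\rho(X)\subseteq Y\ot C$. The kernel of the colinear morphism $V\to(V/Y)\ot C$ is a subcomodule containing $X$, and it is contained in $Y$ by the counit axiom. For the second claim, a subcomodule $D\subseteq C$ satisfies $\Delta(D)\subseteq(D\ot C)\cap(C\ot D)=D\ot D$, by cocommutativity and the exactness of $\ot$.
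\end{proof}

\begin{theorem}\label{thm:coflat}
The category $\Mm$ satisfies the faithful coflatness condition.
\end{theorem}

\begin{proof}
Let $\pi:A\to Q$ be a homogeneous quotient. For a finite subcomonoid $E\subseteq A$, consider the subcomonoid $D=\pi(E)$ of $Q$ and the $D$-comodule $F=D\square_{Q}A$. Restricting \eqref{eq:can1} to $E$ in the first variable, we get isomorphisms of $E$-comodules
\[
E\square_{D}F\cong E\square_{Q}A\cong E\ot A^{\mathrm{co}Q}.
\]
In $\Mop$, the finite monoid $D$ is a submonoid of $E$, and $F$ is a $D$-module which becomes free over $E$. So Proposition \ref{prop:descent} applies. By its second part, the functor $V\mapsto V\square_{D}F\cong V\square_{Q}A$ is exact on $D$-comodules. By its first part, $V\square_{Q}A\supseteq V\square_{D}E\neq0$ for every $D$-comodule $V\neq0$.

As $E$ varies, the subcomonoids $D$ form a directed family with union $Q$. So every finite $Q$-comodule is a comodule over one of them. By Lemma \ref{lem:finite}, each surjection of $Q$-comodules is a filtered colimit of surjections between finite ones, and each nonzero $Q$-comodule contains a nonzero finite one. Hence the left exact functor $(-)\square_{Q}A$ preserves surjections and kills no nonzero comodule.
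\end{proof}

We turn to dense Hopf submonoids. Let $K$ be a Hopf submonoid of an object $L$ in $\Hopf$. In $\Mop$, we have $K=L/\mathfrak{k}$ for an ideal $\mathfrak{k}$. Let $K_{n}\subseteq L$ be the subcomonoid corresponding to $L/\mathfrak{k}^{n}$. In $\Mm$, this means $K_{0}=0$, $K_{1}=K$ and
\begin{equation}\label{eq:wedge}
K_{n+1}=\mathsf{Ker}\big(L\xrightarrow{\ \Delta\ }L\ot L\longrightarrow(L/K_{n})\ot(L/K)\big).
\end{equation}
The idea of the next proof is that the splitting condition supplies a characteristic function of $\bigcup_{n}K_{n}$. This function is invariant under translation by $K$, so it is constant if $K$ is dense.

\begin{lemma}\label{lem:exhaust}
If $K$ is dense in $L$, then $L=\bigcup_{n}K_{n}$.
\end{lemma}

\begin{proof}
Let $D\subseteq L$ be a finite subcomonoid containing the unit $\one$, and write $D=\one\oplus D^{+}$ with $D^{+}=D\cap\mathsf{Ker}(\varepsilon)$. It suffices to show that $D$ lies in some $K_{r}$. Define $\alpha,\beta:L\ot K\to L$ by $\alpha(l,k)=lk$ and $\beta(l,k)=l$. Density means that $\mathsf{Ker}(\varepsilon)$ is the image of $\alpha-\beta$. So there is a finite subcomonoid $P\subseteq L\ot K$ with
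\begin{equation}\label{eq:cover}
D\subseteq\one+(\alpha-\beta)(P).
\end{equation}
Let $E=D+\alpha(P)+\beta(P)$, a finite subcomonoid of $L$.

We pass to $\Mop$. There we have morphisms of finite monoids $\alpha,\beta:E\to P$, as well as $\rho:E\to D$ and $\eta:E\to\one$, which correspond to the inclusions of $D$ and $\one$. Let $\mathfrak{a}$ be the image of $\mathfrak{k}$ in $E$, and choose $r\geq1$ such that $I=\mathfrak{a}^{r}$ is idempotent. Since $K$ contains the unit, $\eta(I)=0$. A point $lk$ belongs to $K$ if and only if $l$ does, so the pullbacks of $K$ along $\alpha$ and $\beta$ agree. In $\Mop$, this reads $\alpha(\mathfrak{a})P=\beta(\mathfrak{a})P$. Hence
\[
I_{P}:=\alpha(I)P=\beta(I)P,
\]
and this is an idempotent ideal of $P$.

Suppose $\rho(I)\neq0$. The splitting condition gives an object $Z$ with $\rho(I)\ot Z\neq0$ and an $E$-linear projection $e$ of $E\ot Z$ onto $I\ot Z$. Extending scalars along $\alpha$ and $\beta$, we obtain two $P$-linear projections $e_{\alpha},e_{\beta}$ of $P\ot Z$ onto the same submodule $I_{P}\ot Z$. The image $N$ of $e_{\alpha}-e_{\beta}$ lies in $I_{P}\ot Z$, and $I_{P}N=(e_{\alpha}-e_{\beta})(I_{P}\ot Z)=0$. By Lemma \ref{lem:pure},
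\[
N=N\cap I_{P}(P\ot Z)=I_{P}N=0.
\]
So $e_{\alpha}=e_{\beta}$. Let $\chi:Z\to E\ot Z$ be the morphism which corresponds to $e$ by the universal property of the free module. We have shown that $((\alpha-\beta)\ot\id_{Z})\chi=0$, and also $(\eta\ot\id_{Z})\chi=0$ because $\eta(I)=0$.

Read in $\Mm$, the morphism $\chi:E\ot Z\to Z$ vanishes on $(\alpha-\beta)(P)\ot Z$ and on $\one\ot Z$. By \eqref{eq:cover}, it vanishes on $D\ot Z$. Back in $\Mop$, this says $(\rho\ot\id_{Z})\chi=0$. By $E$-linearity $(\rho\ot\id_{Z})e=0$, i.e.\ $\rho(I)\ot Z=0$, a contradiction. Therefore $\rho(I)=0$, which means $D\subseteq K_{r}$.
\end{proof}

We conclude with a filtration by Hopf modules, in the manner of Radford \cite{Radford}. We need the fundamental theorem of Hopf modules: in a braided monoidal category with split idempotents, every right Hopf module over a Hopf monoid $K$ with invertible antipode is isomorphic to $V\ot K$ for some object $V$, see \cite{BD}.

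\begin{theorem}\label{thm:flat}
No object of $\Hopf$ has a proper dense Hopf submonoid. Hence $\Mm$ satisfies the faithful flatness condition.
\end{theorem}

\begin{proof}
Let $K$ be dense in $L$. The morphism $\Delta:L\to L\ot L$ is right $K$-linear for the diagonal action. So \eqref{eq:wedge} shows inductively that each $K_{n}$ is a right $K$-submodule of $L$. It also shows that the right $L$-coaction on $K_{n+1}/K_{n}$ takes values in $(K_{n+1}/K_{n})\ot K$. Thus $K_{n+1}/K_{n}$ is a right Hopf module over $K$, and so it is isomorphic to some $V_{n}\ot K$. Since $\Tor^{K}_{1}(V_{n}\ot K,\one)=0$, the sequences
\[
0\to K_{n}\ot_{K}\one\to K_{n+1}\ot_{K}\one\to V_{n}\to0
\]
are exact. By Lemma \ref{lem:exhaust}, $L\ot_{K}\one$ is the increasing union of the objects $K_{n}\ot_{K}\one$. But the inclusion $\one=K_{1}\ot_{K}\one\to L\ot_{K}\one$ is a section of the counit, so it is invertible by density. Hence $V_{n}=0$ for $n\geq1$, and $L=K$. The last claim follows from Theorems \ref{thm:coflat} and \ref{thm:general}.
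\end{proof}

\section{Semi-abelianness of $\Hopf$}\label{sec:main}

It remains to provide binary coproducts. The usual construction for Hopf algebras applies.

\begin{lemma}\label{lem:coproducts}
If $\Mm$ is locally finite, then $\Hopf$ has binary coproducts.
\end{lemma}

\begin{proof}
Given $A$ and $B$ in $\Hopf$, let $C$ be their coproduct as monoids, constructed as a quotient of $\bigoplus_{n\geq0}(A\oplus B)^{\ot n}$. The structures of $A$ and $B$ induce morphisms of monoids $\Delta:C\to C\ot C$, $\varepsilon:C\to\one$ and $S:C\to C^{\mathrm{op}}$. Coassociativity, counitality and cocommutativity are equalities between morphisms of monoids, so they can be checked on $A$ and $B$. The equalizer in $\Mm$ of $m(S\ot\id)\Delta$ and $u\varepsilon$ is a submonoid, because $\Delta,\varepsilon$ are multiplicative and $S$ is anti-multiplicative. It contains the images of $A$ and $B$, so it equals $C$. The same holds for $m(\id\ot S)\Delta$, and thus $C$ is in $\Hopf$. Finally, the morphism of monoids $C\to H$ induced by two morphisms $A\to H$ and $B\to H$ in $\Hopf$ preserves $\Delta$ and $\varepsilon$, as one checks again on $A$ and $B$.
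\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\Mm$ be a locally finite abelian symmetric monoidal category. Assume that $\Mm$ is reduced and of subfactorial growth or, more generally, that $\Mop$ satisfies the splitting condition. Then:
\begin{itemize}
\item[1)] $\Mm$ satisfies the faithful coflatness condition and the faithful flatness condition;
\item[2)] for every $A$ in $\Hopf$, the maps $K\mapsto A\ot_{K}\one$ and $Q\mapsto A^{\mathrm{co}Q}$ are inverse bijections between all Hopf submonoids and all homogeneous quotients of $A$;
\item[3)] $\Hopf$ is semi-abelian;
\item[4)] the commutative and cocommutative Hopf monoids in $\Mm$ form an abelian category.
\end{itemize}
\end{theorem}

\begin{proof}
Reducedness and subfactorial growth pass to $\Mop$, so they imply the splitting condition there by Theorem \ref{thm:split}. Part 1) consists of Theorems \ref{thm:coflat} and \ref{thm:flat}. In 2), $K$ is recovered from $A\ot_{K}\one$ by Lemma \ref{lem:closure} and Theorem \ref{thm:flat}, while $Q$ is recovered from $A^{\mathrm{co}Q}$ by Lemma \ref{lem:coeq} and \eqref{eq:can1}. Part 3) follows from Theorem \ref{thm:general}, Theorem \ref{thm:flat} and Lemma \ref{lem:coproducts}. For 4), the internal abelian groups in an exact category form an abelian category \cite{Barr}. By the Eckmann--Hilton argument, those in $\Hopf$ are its commutative objects.
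\end{proof}

\subsection{Comodules and tensor categories}
The first application settles the problems posed in \cite[Section 8]{SZ} about comodules.

\begin{corollary}\label{cor:comodules}
The conclusions of Theorem \ref{thm:main} hold for $\Mm=\mm^{H}$, where $H$ is any cotriangular bialgebra over any field.
\end{corollary}

\begin{proof}
The finite comodules are the finite-dimensional ones, and every comodule is a sum of such. The tensor product is that of vector spaces. So $\mm^{H}$ is locally finite and reduced, and $\ell(X^{\ot n})\leq(\dim X)^{n}$.
\end{proof}

Taking for $H$ the group algebra of an abelian group, we see that the semi-abelianness of cocommutative color Hopf algebras \cite{AS} needs no restriction on the group or on the characteristic. The next case is immediate from Section \ref{sec:prelim}.

\begin{corollary}\label{cor:tensor}
The conclusions of Theorem \ref{thm:main} hold for the ind-completion of any pre-Tannakian category of moderate growth, over any field.
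\end{corollary}

\subsection{Beyond moderate growth}
The splitting condition can sometimes be checked directly. For species with the Cauchy product we refer to \cite{AM}, and for the interpolation categories to \cite{Deligne2}.

\begin{corollary}\label{cor:species}
The conclusions of Theorem \ref{thm:main} hold for:
\begin{itemize}
\item[1)] the category of vector species over any field;
\item[2)] the ind-completions of Deligne's categories $\underline{\mathrm{Rep}}(S_{t})$ and $\underline{\mathrm{Rep}}(GL_{t})$ over $\mathbb{C}$, for $t\notin\mathbb{Z}$.
\end{itemize}
\end{corollary}

\begin{proof}
These categories are locally finite, and their symmetric monoidal subcategories of finite objects are self-dual. So it suffices to show that an idempotent ideal $I$ of a finite commutative monoid $R$ is a direct summand of the $R$-module $R$.

1). Write $R=R[\emptyset]\oplus R_{+}$, where $R_{+}$ is supported on nonempty sets. The ideal $R_{+}$ is nilpotent because $R$ is finite. The idempotent ideal $I[\emptyset]$ of the finite-dimensional commutative algebra $R[\emptyset]$ is generated by an idempotent element $e$. Then $(1-e)I$ is an idempotent ideal inside $R_{+}$, so it vanishes, and $I=eR$.

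2). These are semisimple pre-Tannakian categories. By \cite{Harman}, each embeds as a symmetric monoidal subcategory of an ultraproduct of categories of finite-dimensional group representations. The embedding is faithful, and it is exact by semisimplicity. So it preserves $\Ann(I)$ and reflects the equality $R=I\oplus\Ann(I)$. This equality holds for idempotent ideals of finite-dimensional commutative algebras, hence in the ultraproduct.
\end{proof}

\section{A counterexample in the Delannoy category}\label{sec:Delannoy}

We now show that the growth assumption in Theorem \ref{thm:main} and Corollary \ref{cor:tensor} cannot be omitted. We first recall what we need from \cite{HS} and \cite[Sections 1 and 2]{HSS}.

Let $G=\mathrm{Aut}(\RR,<)$. A subgroup is \emph{open} if it contains the pointwise stabilizer of a finite subset of $\RR$, and all $G$-sets are assumed to have open stabilizers. For a $G$-set $W$, let $\Cc(W)$ be the space of functions $W\to\Bbbk$ which are supported on finitely many orbits and invariant under some open subgroup. Such functions can be integrated with respect to the Euler characteristic. A point has volume $1$ and an open interval, bounded or not, has volume $-1$. So $[a,b)$ and $(-\infty,b]$ have volume $0$.

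The spaces $\Cc(W)$, for $W$ with finitely many orbits, form a category whose morphisms are the integral operators with $G$-invariant kernel. It is symmetric monoidal, with $\Cc(W)\ot\Cc(W')=\Cc(W\times W')$ and with the product of kernels as tensor product of morphisms. Its idempotent completion is the \emph{Delannoy category}, which is semisimple and pre-Tannakian over any field. Let $\Dd$ be the ind-completion. It contains $\Cc(W)$ for every $G$-set $W$, as the direct sum over the orbits. The underlying vector space functor on $\Dd$ is exact and faithful, although not monoidal.

Write $\delta_{w}$ for the characteristic function of $w\in W$. A morphism $h:\Cc(W)\to\Cc(W')$ has integral kernel $h(v,w)=(h\delta_{w})(v)$, so it is determined by its values on the $\delta_{w}$. A $G$-map $f$ induces the morphism $\delta_{w}\mapsto\delta_{f(w)}$. In particular, $\Cc(W)$ is a cocommutative comonoid with $\Delta\delta_{w}=\delta_{(w,w)}$ and $\varepsilon\delta_{w}=1$. It is a Hopf monoid if $W$ is a group on which $G$ acts by automorphisms.

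\begin{lemma}\label{lem:points}
Let $E\subseteq\Cc(W)$ be a subcomonoid in $\Dd$. If $\varphi\in E$ and $\varphi(w)\neq0$, then $\delta_{w}\in E$.
\end{lemma}

\begin{proof}
By semisimplicity, $E=\mathsf{Ker}(h)$ for an endomorphism $h$ of $\Cc(W)$. The function $(h\ot\id)\Delta\varphi$ vanishes, and its value at $(v,w)$ is $h(v,w)\varphi(w)$. Hence $h\delta_{w}=0$.
\end{proof}

It was observed in \cite[Example 3.4]{ES} that \'etale algebras in the Delannoy category can have subalgebras which are not \'etale. The following coideal is a dual form of this phenomenon. Put $Y=\Cc(\RR)$, and let $N$ be the image of the morphism
\[
\theta:Y\to Y,\qquad(\theta\psi)(x)=\int_{[x,\infty)}\psi.
\]
Its integral kernel is $\theta(x,b)=[x\leq b]$, where the bracket is $1$ if the condition holds and $0$ otherwise.

\begin{lemma}\label{lem:coideal}
The subobject $N$ is a nonzero coideal of $Y$, and it contains no nonzero function of finite support.
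\end{lemma}

\begin{proof}
The function $\theta\delta_{b}$ is the characteristic function of $(-\infty,b]$. Hence $N\neq0$ and $\varepsilon\theta=0$. We also have
\[
\Delta\theta=(\theta\ot\id)\Delta\theta+(\id\ot\theta)\Delta\theta-(\theta\ot\theta)\Delta.
\]
Indeed, applied to $\delta_{b}$ and evaluated at $(x,y)$, this is the identity
\[
[x=y\leq b]=[x\leq y\leq b]+[y\leq x\leq b]-[x\leq b][y\leq b].
\]
So $\Delta(N)\subseteq N\ot Y+Y\ot N$. Finally, let $\psi\in Y$ and $x\in\RR$. For all $x'<x$ close enough to $x$, the step function $\psi$ is constant on $[x',x)$. This interval has volume $0$, so $(\theta\psi)(x')=(\theta\psi)(x)$. Thus a nonzero function in $N$ has infinite support.
\end{proof}

\begin{theorem}\label{thm:Delannoy}
Over any field, there is a surjective morphism $q:A\to B$ of commutative and cocommutative Hopf monoids in $\Dd$ which is a monomorphism in $\mathsf{Hopf}_{\mathrm{coc}}(\Dd)$ and is not invertible. Consequently:
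\begin{itemize}
\item[1)] the commutative and cocommutative Hopf monoids in $\Dd$ do not form an abelian category;
\item[2)] $\mathsf{Hopf}_{\mathrm{coc}}(\Dd)$ is not exact, hence not semi-abelian;
\item[3)] $\Dd$ does not satisfy the faithful coflatness condition.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the additive group of functions $\RR\to\Bbbk$ of finite support. Then $A=\Cc(\Gamma)$ is a commutative and cocommutative Hopf monoid. The $G$-map $\RR\to\Gamma$ sending a point to its characteristic function identifies $Y$ with a subcomonoid of $A$. Let $d:A\to Y$ be the morphism with integral kernel $d(x,\gamma)=\gamma(x)$, so that $d\delta_{\gamma}=\gamma$. Evaluating on characteristic functions of points, we find
\begin{equation}\label{eq:derivation}
d|_{Y}=\id_{Y},\qquad dS=-d,\qquad dm=d\ot\varepsilon+\varepsilon\ot d.
\end{equation}
Since $S$ is an involutive automorphism of the comonoid $A$, Lemma \ref{lem:coideal} shows that $N+S(N)$ is a coideal stable under $S$. So the ideal $\mathfrak{a}$ it generates is a Hopf ideal. Let $q:A\to B=A/\mathfrak{a}$ be the projection. It is not invertible, because $N\neq0$. As $\varepsilon$ vanishes on $N+S(N)$, it follows from \eqref{eq:derivation} that $d(\mathfrak{a})\subseteq N$.

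Consider the kernel pair $E=A\square_{B}A$ of $q$, with projections $p_{1},p_{2}$. It is a subcomonoid of $\Cc(\Gamma\times\Gamma)$. Let $\varphi\in E$ and suppose $\varphi(\gamma,\gamma')\neq0$. By Lemma \ref{lem:points}, $\delta_{(\gamma,\gamma')}\in E$. Since $qp_{1}=qp_{2}$, we get $\delta_{\gamma}-\delta_{\gamma'}\in\mathfrak{a}$. Applying $d$ gives $\gamma-\gamma'\in N$, and so $\gamma=\gamma'$ by Lemma \ref{lem:coideal}. Every element of $E$ is thus supported on the diagonal. Hence $p_{1}=p_{2}$, and $q$ is a monomorphism.

Among commutative and cocommutative Hopf monoids, $q$ is both a monomorphism and an epimorphism without being invertible, which proves 1). Part 2) follows from 1), by the argument given for part 4) of Theorem \ref{thm:main}. Part 3) follows from part 1) of Theorem \ref{thm:general}, since $q$ is not injective.
\end{proof}

\begin{remark}
The $G$-set $\RR^{n}$ has at most $n^{n}$ orbits. Each is isomorphic to the set $\RR^{(k)}$ of increasing $k$-tuples for some $k\leq n$, and $\Cc(\RR^{(k)})$ has length $3^{k}$ by \cite{HSS}. Hence $\ell(Y^{\ot n})\leq(3n)^{n}$. Every finite object $X$ of $\Dd$ is a summand of a finite sum of tensor powers of $Y$, so $\ell(X^{\ot n})\leq n^{O(n)}$. Since $\Dd$ is locally finite and reduced, the growth $n^{o(n)}$ allowed in Theorem \ref{thm:main} cannot be relaxed to $n^{O(n)}$.
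\end{remark}

We have not determined all the categories $\Mm$ for which $\Hopf$ is semi-abelian. In particular, we do not know whether reducedness can be omitted from part 3) of Theorem \ref{thm:main}, nor the answer to the following.\medskip

\noindent\textit{Question}: If $\Mm$ is the ind-completion of a pre-Tannakian category and $\Hopf$ is semi-abelian, must $\Mop$ satisfy the splitting condition?

\end{document}
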